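\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\DD{{\mathcal D}}
\newcommand\HH{{\mathcal H}}
\newcommand\PP{{\mathcal P}}
\newcommand\cA{{\mathcal A}}
\newcommand\GG{{\mathcal G}}
\newcommand\EE{{\mathcal E}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Small integer Hurwitz polynomials]{On Hurwitz polynomials with smallest integer coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study polynomials with positive integer coefficients whose zeros all lie in the open left half-plane. B\"ottcher showed that the least sum of coefficients $\sigma(N)$ of such a polynomial of degree $N$ is $\beta^{N+o(N)}$ for some constant $\beta\ge\sqrt2$, which he left undetermined. We prove that $\beta=t^{-1/2}$, where $t$ is the integer Chebyshev constant of $[0,1]$. In particular, $1.5377<\beta<1.5407$. We also determine $\sigma(N)$ up to a polynomial factor: $\beta^N<\sigma(N)\le 300N^{7/2}\beta^N$ for every $N\ge1$.

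Up to its constant, the upper bound is met by monic irreducible polynomials, and by monic polynomials in any given residue class. Finally, we show that the smallest polynomials have only $O(\log N)$ zeros in any fixed compact subset of the open left half-plane.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A real polynomial
\begin{equation}\label{genForm}
p(s)=p_0+p_1s+\dots+p_Ns^N=p_N(s-s_1)\cdots(s-s_N),\qquad p_N\neq0,
\end{equation}
is called a \emph{Hurwitz polynomial} if $\re s_j<0$ for all $j$. For $N\ge1$, let $\HH_N$ be the set of Hurwitz polynomials of degree $N$ with positive integer coefficients. We measure its smallest members by
\[
\sigma(N)=\min_{p\in\HH_N}p(1),\qquad h(N)=\min_{p\in\HH_N}\ \max_{0\le j\le N}p_j .
\]
These numbers satisfy
\begin{equation}\label{eqHS}
h(N)\le\sigma(N)\le(N+1)h(N).
\end{equation}

The problem of finding how small $\sigma(N)$ and $h(N)$ are was taken up by B\"ottcher \cite{Bot}. Since $\sigma(M+N)\le\sigma(M)\sigma(N)$, he obtained a constant
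\begin{equation}\label{defBeta}
\beta=\lim_{N\to\infty}h(N)^{1/N}=\lim_{N\to\infty}\sigma(N)^{1/N}=\inf_{N\ge1}\sigma(N)^{1/N},
\end{equation}
and he bounded it from both sides. His lower bound is $\beta\ge\sqrt2=1.4142\dots$. Upper bounds come from examples. The polynomial $1+s$ gives $\beta\le2$, and repeated application to it of the map $p(s)\mapsto s^{\deg p}p(s+1/s)$ gives $\beta\le1.5417\dots$. The value of $\beta$ was left open.

A much older extremal problem concerns the \emph{integer Chebyshev constant}
\[
t=\inf\Big\{\max_{0\le x\le1}|q(x)|^{1/n}:\ n\ge1,\ 0\ne q\in\Z[x],\ \deg q\le n\Big\}.
\]
It arose in the attempt of Gelfond and Schnirelman to prove the prime number theorem, see \cite[Ch.~10]{Mon}. Gorshkov proved that $t\ge0.4207\dots$, and Borwein and Erd\'elyi \cite{BE} showed that his bound is not sharp. By results of Pritsker \cite{Pri} and Flammang \cite{Fla},
\begin{equation}\label{eqT}
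0.4213<t<0.42291334 .
\end{equation}
For more recent numerical work, see \cite{NG}. No closed form for $t$ is known.

The dual side of such problems has become much clearer in the last few years. Smith \cite{Smi} and Orloski and Sardari \cite{OS} characterized the limit distributions of conjugate algebraic integers in terms of the integrals of $\log|Q|$, $Q\in\Z[x]$. Burgos Gil, Menares, Qu and Sombra \cite{BMQS} proved a strong duality theorem for essential minima of heights. Qu and Yang \cite{QY} expressed integer Chebyshev constants as essential minima, in connection with a conjecture of Montgomery. An earlier result of the same family is Zhang's arithmetic ampleness theorem \cite{Zha}.

In the present paper we show that $\beta=t^{-1/2}$. The works just mentioned suggest that duality should give an upper bound for $\sigma(N)$ with a loss of $e^{o(N)}$, and our proof uses an extremal measure of the kind that they consider. We reduce the loss to a power of $N$ by factoring a Hankel determinant as a multiple of a resultant. The lower bound uses reflection in the imaginary axis.

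Two comments on the definitions are in order. First, positivity of the coefficients is only a normalization, because all coefficients of a Hurwitz polynomial have the same sign. Second, repeated zeros are allowed. This is why $\beta$ is the infimum in \eqref{defBeta}. An essential minimum disregards finitely many exceptional polynomials, whereas a single exceptional Hurwitz polynomial would lower $\beta$. Part of our result is that there is no such polynomial.

\section{Main results}\label{sec_main}

\subsection{The size of the smallest polynomials}

Our principal result determines $\sigma(N)$, and by \eqref{eqHS} also $h(N)$, up to a polynomial factor.

\begin{theorem}\label{mainThm}
For every $N\ge1$,
\[
t^{-N/2}<\sigma(N)\le300\,N^{7/2}\,t^{-N/2}.
\]
Thus $\beta=t^{-1/2}$, and the infimum in \eqref{defBeta} is not attained.
\end{theorem}

Substituting \eqref{eqT}, we improve both of the bounds for $\beta$ from Section \ref{intro}.

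\begin{corollary}\label{corNum}
One has $1.5377<\beta<1.5407$.
\end{corollary}

Theorem \ref{mainThm} can also be read as a formula for $t$ with an explicit error term:
\[
\sigma(N)^{-2/N}<t\le\big(300N^{7/2}\big)^{2/N}\sigma(N)^{-2/N}.
\]
Here each $\sigma(N)$ can be found by a finite search. We do not claim that the exponent $7/2$ is best possible.

\subsection{Monic polynomials with prescribed residues}

The upper bound survives under strong arithmetic restrictions.

\begin{theorem}\label{upperThm}
Let $b\in\Z[s]$ be monic of degree $N\ge1$, and let $d$ be a positive integer. Then there is a monic $p\in\HH_N$ such that
\[
p\equiv b\pmod d\qquad\text{and}\qquad p(1)\le300\,d\,N^{7/2}\,t^{-N/2}.
\]
\end{theorem}

For $d=4$ and $b=s^N+2$, the polynomial $p$ is irreducible by Eisenstein's criterion. Hence the growth rate remains $\beta$ if only monic irreducible polynomials are admitted. Taking $d=2$, one sees that the same is true for polynomials with odd coefficients.

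\subsection{The location of zeros}

The lower bound comes with an extra term that records how far the zeros are from the imaginary axis.

\begin{theorem}\label{lowerThm}
There is an absolute constant $c>0$ such that every $p\in\HH_N$, written as in \eqref{genForm}, satisfies
\[
\log p(1)\ge\frac N2\log\frac1t+c\sum_{j=1}^N\frac{|\re s_j|}{|1-s_j|^2}.
\]
\end{theorem}

Together with Theorem \ref{mainThm}, this shows that the smallest Hurwitz polynomials are only barely stable.

\begin{corollary}\label{corZeros}
Let $N\ge2$, and let $p\in\HH_N$ attain $\sigma(N)$ or $h(N)$. Then a compact subset $S$ of the open left half-plane contains $O_S(\log N)$ zeros of $p$. Moreover, some zero of $p$ satisfies $|\re s_j|=O(N^{-1}\log N)$.
\end{corollary}

\section{Connection to the integer Chebyshev problem}\label{sec_conn}

Let $\DD$ be the open unit disk, $\T$ its boundary, and $\lambda$ the normalized arc length on $\T$. We use the variables
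\[
z=\frac{1+s}{1-s},\qquad w=\frac{1+z}2=\frac1{1-s},
\]
so that $\re s<0$ corresponds to $z\in\DD$.

\begin{definition}
For $n\ge0$, let $\PP_n$ be the space of complex polynomials of degree at most $n$ in $z$, or equivalently in $w$. Its \emph{integral} elements are those of
\[
\cA_n=\Z+\Z w+\dots+\Z w^n .
\]
\end{definition}

We evaluate elements of $\PP_n$ as functions of $z$, but we take resultants with respect to $w$. For $R\in\PP_m$ and $Q\in\PP_n$, the symbol $\Res(R,Q)$ is the Sylvester determinant for the formal degrees $m$ and $n$. If $R=aw^m+\cdots$ has $a\ne0$ and zeros $z_1,\dots,z_m$, then
\begin{equation}\label{eqRes}
\Res(R,Q)=a^n\,Q(z_1)\cdots Q(z_m).
\end{equation}

To a real polynomial $f(s)=\sum_{j=0}^Nf_js^j$ we attach
\begin{equation}\label{eqCayley}
F=w^Nf(s)=\sum_{j=0}^Nf_j(w-1)^jw^{N-j}\in\PP_N .
\end{equation}
The inverse map sends $w^j$ to $(1-s)^{N-j}$, so $f\in\Z[s]$ if and only if $F\in\cA_N$. The coefficient of $w^N$ in $F$ is $f(1)$. By factoring, one sees that $f$ is a Hurwitz polynomial of degree $N$ if and only if $F$ has $N$ zeros in $\DD$.

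The \emph{reciprocal} of $Q\in\PP_n$ is $Q^*(z)=z^n\overline{Q(1/\bar z)}$. It satisfies $|Q^*|=|Q|$ on $\T$. Since $(w^j)^*=(2w-1)^{n-j}w^j$, reciprocation preserves $\cA_n$.

Put
\[
\tau=\inf\Big\{\max_{\T}|Q|^{1/n}:\ n\ge1,\ 0\ne Q\in\cA_n\Big\}.
\]
The example $w(1-w)=(1-z^2)/4$ shows that $\tau\le2^{-1/2}$.

\begin{proposition}\label{propTau}
One has $\tau^2=t$.
\end{proposition}

\begin{proof}
On $\T$ one has $w\bar w=\re w=w^2/z$, and this common value $x$ runs through $[0,1]$. If $0\neq q\in\Z[x]$ has degree at most $n$, then $Q=z^nq(w^2/z)$ lies in $\cA_{2n}$, and $|Q|=|q(x)|$ on $\T$. Hence $\tau^2\le t$.

Conversely, let $0\ne Q\in\cA_n$. Then $|Q|^2$ is a symmetric integer polynomial in $w$ and $\bar w$, of degree at most $n$ in each. It is therefore an integer polynomial of total degree at most $n$ in $w+\bar w$ and $w\bar w$. On $\T$ these equal $2x$ and $x$. So $|Q|^2=q(x)$ on $\T$, with $0\ne q\in\Z[x]$ and $\deg q\le n$. Hence $t\le\tau^2$.
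\end{proof}

\section{Proofs of main results}\label{sec_proofs}

The proofs rest on Proposition \ref{propReflect}, Lemma \ref{lemArc} and Proposition \ref{propRound}, which are proved in Section \ref{sec_aux}.

\begin{proof}[Proof of Theorem \ref{mainThm}]
The upper bound is the case $d=1$ of Theorem \ref{upperThm}. The strict lower bound follows from Theorem \ref{lowerThm}, in which every term of the sum is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upperThm}]
For $N\le2$, choose the non-leading coefficients of $p$ in $[1,d]$, in the required residue classes. Then $p\in\HH_N$ and $p(1)\le3d$.

For $N\ge3$, let $g$ be the polynomial of degree $N-1$ given by Proposition \ref{propRound}. The leading coefficient $\gamma$ of $2dg$ is at least $1$, and
\[
T(s)=2d\,(1+s/\gamma)\,g(s)
\]
is a monic Hurwitz polynomial of degree $N$. Apply Proposition \ref{propRound} to $f=(T-b)/d$, which has degree at most $N-1$, and put $p=b+d\tilde f$. Then $p\in\Z[s]$ is monic and $p\equiv b\pmod d$. For $\re s\ge0$ we have $|1+s/\gamma|\ge1$, so
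\[
|p(s)-T(s)|\le d\,|g(s)|\le\tfrac12|T(s)|.
\]
Thus $p$ has no zeros with $\re s\ge0$, and $p\in\HH_N$. Finally,
\[
p(1)\le\tfrac32T(1)\le6d\,g(1)\le384\,\tau\,d\,N^{7/2}\tau^{-N}.
\]
It remains to note that $384\tau<300$ and $\tau^{-N}=t^{-N/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerThm}]
Let $z_j=(1+s_j)/(1-s_j)$, and let
\[
d\omega_j(z)=\frac{1-|z_j|^2}{|z-z_j|^2}\,d\lambda(z)
\]
be the harmonic measure of $\DD$ at $z_j$. Fix $\tau_1\in(\tau,3/4]$, and choose $n\ge1$ and $0\ne Q\in\cA_n$ with $|Q|\le\tau_1^n$ on $\T$. By Lemma \ref{lemArc}, $|Q|\le(0.9\tau_1)^n$ on a fixed arc $J$. Proposition \ref{propReflect}, divided by $n$, now gives
\[
0\le\log p(1)+N\log\tau_1-\log(10/9)\sum_{j=1}^N\omega_j(J).
\]
Also,
\[
\omega_j(J)\ge\lambda(J)\,\frac{1-|z_j|^2}4=\lambda(J)\,\frac{|\re s_j|}{|1-s_j|^2}.
\]
Letting $\tau_1\downarrow\tau=t^{1/2}$ proves the theorem with $c=\lambda(J)\log(10/9)$.
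\end{proof}

\begin{proof}[Proof of Corollary \ref{corZeros}]
In both cases $p(1)\le(N+1)\sigma(N)$. Theorems \ref{mainThm} and \ref{lowerThm} therefore yield
\begin{equation}\label{eqDamp}
\sum_{j=1}^N\frac{|\re s_j|}{|1-s_j|^2}=O(\log N).
\end{equation}
The terms with $s_j\in S$ are bounded below by a positive constant, which proves the first claim.

Next, $\prod_j|1-s_j|\le p(1)\le(N+1)2^N\le4^N$, and each factor exceeds $1$. So at least $N/2$ zeros satisfy $|1-s_j|\le16$. Restricting \eqref{eqDamp} to them proves the second claim.
\end{proof}

\section{Auxiliary propositions and lemmas}\label{sec_aux}

\subsection{Tools for the lower bound}

We start with the usual resultant inequality. Reciprocation allows us to drop the hypothesis that the two polynomials are coprime.

\begin{proposition}\label{propReflect}
Let $p\in\HH_N$, and let $\omega_j$ be the harmonic measure of $\DD$ at $z_j=(1+s_j)/(1-s_j)$. Then every non-zero $Q\in\cA_n$ satisfies
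\[
n\log p(1)+\sum_{j=1}^N\int_\T\log|Q|\,d\omega_j\ge0 .
\]
\end{proposition}

\begin{proof}
Let $P\in\cA_N$ correspond to $p$ under \eqref{eqCayley}, and factor $Q$ in $\Z[w]$. An irreducible factor that shares a zero with $P$ divides $P$ over $\Q$. All its zeros then lie in $\DD$, so its reciprocal has no zeros in $\DD$. Replacing each such factor by its reciprocal, we get $Q_1\in\cA_n$ with $|Q_1|=|Q|$ on $\T$ and $Q_1(z_j)\ne0$ for all $j$. By \eqref{eqRes},
\[
p(1)^n\prod_{j=1}^NQ_1(z_j)=\Res(P,Q_1)
\]
is a non-zero integer. By subharmonicity, $\log|Q_1(z_j)|\le\int\log|Q|\,d\omega_j$, and the result follows.
\end{proof}

Small integer polynomials on $[0,1]$ are well known to vanish to high order at the endpoints, see \cite{BE,Pri}. We need a crude version of this fact for the disk.

\begin{lemma}\label{lemArc}
Let $J=\{z\in\T:|w|\le10^{-5}\}$. If $0\ne Q\in\cA_n$ satisfies $|Q|\le\tau_1^n$ on $\T$, where $0<\tau_1\le3/4$, then $|Q|\le(0.9\tau_1)^n$ on $J$.
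\end{lemma}

\begin{proof}
By the maximum principle, $|Q(z)|\le\tau_1^n\max(1,|z|)^n$ on $\C$. For $|w|\le1/10$ this gives $|Q|\le(1.2\tau_1)^n\le0.9^n$. Let $w^k$ be the lowest power of $w$ occurring in $Q$. Its coefficient is a non-zero integer, so Cauchy's inequality gives $10^{-k}\le0.9^n$. Hence $k\ge n/25$. By the Schwarz lemma, on $J$ we have
\[
|Q|\le10^{-4k}(1.2\tau_1)^n\le(1.2\cdot10^{-4/25}\tau_1)^n\le(0.9\tau_1)^n.\qedhere
\]
\end{proof}

\subsection{Tools for the upper bound}

Rounding a polynomial that is large on a curve, without letting its zeros cross the curve, is a technique that goes back to Fekete and Szeg\H{o} \cite{FS}. The rest of the paper proves the following quantitative form of it.

\begin{proposition}\label{propRound}
For every $N\ge2$ there is a real Hurwitz polynomial $g$ of degree $N$, with leading coefficient at least $1/2$ and
\[
g(1)\le64\,(N+1)^{7/2}\,\tau^{-N},
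\]
which has the following property. For each $f\in\R[s]$ of degree at most $N$, there is $\tilde f\in\Z[s]$ of degree at most $N$ such that $|f(s)-\tilde f(s)|\le|g(s)|$ whenever $\re s\ge0$.
\end{proposition}

We will quote four standard theorems.

\begin{enumerate}
\item[(A)] \emph{Minkowski's theorem.} A Euclidean lattice of rank $k$ with Gram determinant $\GG$ contains a non-zero vector of length at most $\sqrt k\,\GG^{1/(2k)}$.
\item[(B)] \emph{Banaszczyk's transference theorem} \cite{Ban}. The covering radius of a Euclidean lattice of rank $k$, multiplied by the length of a shortest non-zero vector of the dual lattice, is at most $k/2$.
\item[(C)] \emph{The strong Szeg\H{o} theorem} \cite[Ch.~6]{Sim}. Let $L$ be a smooth real function on $\T$ with Fourier coefficients $L_k$. Then the numbers
\[
e^{-(n+1)L_0}\det\Big(\int z^{i-j}e^L\,d\lambda\Big)_{0\le i,j\le n}
\]
are non-decreasing in $n$ and tend to $\exp\sum_{k\ge1}k|L_k|^2$.
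\item[(D)] \emph{The Fej\'er--Riesz theorem.} A strictly positive cosine polynomial of degree at most $N$ equals $|G_0|^2$ on $\T$, for a real $G_0\in\PP_N$ that has no zeros in $|z|\le1$ and satisfies $G_0(0)>0$.
\end{enumerate}

The first lemma is an instance of the linear programming duality used in \cite{BMQS,Smi}.

\begin{lemma}\label{lemMeasure}
There is a probability measure $\mu$ on $\T$, invariant under complex conjugation, such that
\begin{equation}\label{eqMu}
\int\log|Q|\,d\mu\ge n\log\tau\qquad(n\ge0,\ 0\ne Q\in\cA_n).
\end{equation}
\end{lemma}

\begin{proof}
Consider all continuous functions on $\T$ of the form
\[
\ell=\max(\log|Q|,-M)-\deg Q\cdot\log\tau,\qquad 0\ne Q\in\Z[w],\quad M>0 .
\]
We claim that, for any $\ell_1,\dots,\ell_k$ among them, some probability measure $\nu$ has $\int\ell_i\,d\nu\ge0$ for all $i$. Otherwise, the compact convex set of all vectors $(\int\ell_i\,d\nu)_i$ misses $[0,\infty)^k$. Separation then gives $a_i\ge0$ with $\sum a_i\ell_i<0$ everywhere on $\T$. After a small perturbation and a scaling, the $a_i$ are integers. The corresponding product $Q=\prod Q_i^{a_i}$ satisfies $\max_\T|Q|<\tau^{\deg Q}$, which is impossible.

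By weak-$*$ compactness, one measure serves all the functions $\ell$. Let $M\to\infty$, and average this measure with its complex conjugate. Since $\tau\le1$, we obtain \eqref{eqMu}.
\end{proof}

From now on, fix $\mu$ and $N\ge2$, and put $\rho=1-1/N$. For $|z|>\rho$ define
\[
E(z)=z\exp\int\log(1-\rho\xi/z)\,d\mu(\xi),\qquad W(z)=\frac{2\tau}{|E(z)|}.
\]
Thus $\log|E(z)|=\int\log|z-\rho\xi|\,d\mu(\xi)$. The moments $c_k=\int\xi^k\,d\mu$ are real, and
\begin{equation}\label{eqW}
\log W(e^{i\theta})=\log(2\tau)+\sum_{k\ge1}\frac{\rho^kc_k}{k}\cos k\theta .
\end{equation}
For every $n\ge0$, we give $\PP_n$ the Hermitian norm
\[
\|P\|_n^2=\int_\T|P|^2W^{2n}\,d\lambda .
\]
Since $W(\bar z)=W(z)$, real polynomials have real inner products. Let $\GG_n$ be the Gram determinant of the basis $1,w,\dots,w^n$.

\begin{lemma}\label{lemSup}
For all $n\ge0$ and $P\in\PP_n$,
\[
\max_\T|P|W^n\le32\sqrt{N(n+1)}\,\|P\|_n .
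\]
\end{lemma}

\begin{proof}
Put $H=P/E^n$, $M=\max_\T|H|$ and $\delta=1/(2N(n+1))$. The functions $P/E^n$ and $P^*/E^n$ are holomorphic for $|z|>\rho$ and at infinity. Both are therefore bounded by $M$ for $|z|\ge1$.

For $|z|\ge1-\delta$ we have $|E'/E|\le1/(|z|-\rho)\le2N$. If $1-\delta\le|z|\le1$, then $|1/\bar z-z|\le3\delta$, and so
\[
|P(z)|=|z|^n|P^*(1/\bar z)|\le M|E(1/\bar z)|^n\le Me^{6Nn\delta}|E(z)|^n .
\]
Hence $|H|\le e^3M$ for $|z|\ge1-\delta$, and Cauchy's inequality gives $|H'|\le e^3M/\delta$ on $\T$. It follows that $|H|\ge M/2$ on an arc of length $\delta/e^3$. Therefore
\[
M^2\le16\pi e^3N(n+1)\int|H|^2\,d\lambda .
\]
Since $16\pi e^3<32^2$, the lemma follows.
\end{proof}

The next lemma rests on an energy inequality derived from Minkowski's theorem. Arguments of this type appear in \cite{OS,Smi,Zha}.

\begin{lemma}\label{lemGram}
For all $n\ge0$ one has $\GG_n\le1$.
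\end{lemma}

\begin{proof}
Put $\kappa=-\log(2\tau^2)\ge0$ and $\EE=\sum_{k\ge1}\rho^{2k}c_k^2/k$. The leading term of $w^j$ is $2^{-j}z^j$, so $\GG_n$ is $2^{-n(n+1)}$ times the Gram determinant of $1,z,\dots,z^n$. By \eqref{eqW} and (C), applied to $L=2n\log W$,
\begin{equation}\label{eqGram}
\log\GG_n\le-n(n+1)\kappa+n^2\EE .
\end{equation}
It is thus enough to prove that $\EE\le\kappa$.

By (A), \eqref{eqGram} and Lemma \ref{lemSup}, for each $n$ there is a non-zero $Q\in\cA_n$ with
\[
\log\max_\T|Q|W^n\le\frac n2(\EE-\kappa)+\log\big(32\sqrt N(n+1)\big).
\]
On the other hand, \eqref{eqW} gives
\[
\int\log W\,d\mu=\log(2\tau)+\sum_{k\ge1}\frac{\rho^kc_k^2}{k}\ge\log(2\tau)+\EE .
\]
Together with \eqref{eqMu}, this yields
\[
\log\max_\T|Q|W^n\ge\int\log(|Q|W^n)\,d\mu\ge n(\EE-\kappa).
\]
Comparing the two bounds as $n\to\infty$, with $N$ fixed, we get $\EE\le\kappa$.
\end{proof}

We now discretize $\mu$ in the usual way, by quantiles.

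\begin{lemma}\label{lemQuant}
Let $0\le m\le N$, $r\ge1$ and $0\ne Q\in\cA_r$. Then there is $R\in\PP_m$ with
\[
|\Res(R,Q)|\ge1\qquad\text{and}\qquad\max_\T|R|W^m\le4N .
\]
\end{lemma}

\begin{proof}
For $m=0$ take $R=1$. Otherwise, choose a non-decreasing function $\theta:(0,1)\to[0,2\pi)$ such that $e^{i\theta}$ carries Lebesgue measure to $\mu$. For $y\in(0,1)$ put
\[
\xi_k=e^{i\theta((k-1+y)/m)}\quad(1\le k\le m),\qquad R=\prod_{k=1}^m\frac{z-\xi_k}{2\tau}.
\]
The coefficient of $w^m$ in $R$ is $\tau^{-m}$. By \eqref{eqRes} and \eqref{eqMu},
\[
\int_0^1\log|\Res(R,Q)|\,dy=-mr\log\tau+m\int\log|Q|\,d\mu\ge0 .
\]
So the first inequality holds for some $y$.

The second inequality holds for every $y$. Indeed, the number of $k$ with $\xi_k$ in a given arc $I$ differs from $m\mu(I)$ by at most $1$. For fixed $z\in\T$, the superlevel sets of the function $\xi\mapsto\log|z-\rho\xi|$ on $\T$ are arcs, and its range has length $\log\frac{1+\rho}{1-\rho}\le\log(2N)$. Integration over the levels gives
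\[
\prod_{k=1}^m|z-\rho\xi_k|\le2N\,|E(z)|^m .
\]
Finally, $|z-\rho\xi|^2=(1-\rho)^2+\rho|z-\xi|^2$ for $z,\xi\in\T$. Hence $|R|W^m\le2N\rho^{-m/2}$ on $\T$, and $\rho^{-m/2}\le(1-1/N)^{-N/2}\le2$.
\end{proof}

The following lemma is an integral form of the classical Kronecker--Sylvester theory of Hankel determinants. The idea of playing the integrality of such determinants against an analytic estimate is familiar from the rationality theorems of P\'olya, Pisot and Salem, see \cite{Sal}.

\begin{lemma}\label{lemHankel}
Let $v$ be a non-zero linear functional on $\PP_N$ with $v(\cA_N)\subset\Z$. Then there are integers $r\ge1$ and $m\ge0$ with $2(r-1)+m=N$, a non-zero $Q\in\cA_r$, and a non-zero integer $a$, such that
\begin{equation}\label{eqHankel}
\det\big(v(w^{i+j}R)\big)_{0\le i,j<r}=a\Res(R,Q)\qquad\text{for all }R\in\PP_m .
\end{equation}
\end{lemma}

\begin{proof}
Identify $\PP_n$ with the binary forms of degree $n$ by homogenizing in $w$. Say that $Q\in\PP_r$ \emph{annihilates} $v$ if $v(QA)=0$ for all $A\in\PP_{N-r}$. This imposes $N-r+1$ rational linear conditions on $r+1$ coefficients, so a non-zero annihilator exists for $r=\lfloor N/2\rfloor+1$. Take the least $r$ for which one exists, and take the annihilator $Q$ to be a primitive integer form. Then $r\ge1$ because $v\ne0$, and $m=N+2-2r\ge0$.

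Substitutions from $\mathrm{SL}_2(\Z)$ preserve the resultant and act unimodularly on the integer forms of each degree. After transporting $v$, $Q$ and $R$ by such a substitution, we may assume that $Q$ has exact degree $r$ in $w$. Then $v$ is induced by a functional on the algebra $\C[w]/(Q)$.

The radical of the pairing $(A,B)\mapsto v(AB)$ on this algebra is an ideal, so it is generated by a divisor of $Q$. This divisor annihilates $v$, and by minimality it has degree $r$. Thus the pairing is non-degenerate. The left side of \eqref{eqHankel} is the determinant of the pairing, times the determinant of multiplication by $R$. The latter is the product of the values of $R$ at the zeros of $Q$, counted with multiplicity. This proves \eqref{eqHankel} with a non-zero constant $a$.

Both the determinant in \eqref{eqHankel} and $\Res(R,Q)$ are integer polynomials in the coefficients of $R$. The resultant does not vanish identically modulo any prime $\ell$. Indeed, $Q\not\equiv0\pmod\ell$, and one may take for $R$ the $m$th power of a linear form over $\overline{\mathbb F}_\ell$ that does not divide $Q$. So the coefficients of the resultant have no common factor, and $a\in\Z$.
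\end{proof}

\begin{proof}[Proof of Proposition \ref{propRound}]
View $\cA_N$ as a lattice in the space of real polynomials of $\PP_N$, with the norm $\|\cdot\|_N$. Let $v$ be a non-zero vector of the dual lattice. Its complex linear extension to $\PP_N$ has the same norm $\|v\|$.

Take $r$, $m$ and $Q$ from Lemma \ref{lemHankel}, and then $R$ from Lemma \ref{lemQuant}. Note that $r\le N$. By Lemma \ref{lemSup}, all $A,B\in\PP_{r-1}$ satisfy
\[
|v(ABR)|\le\|v\|\,\|ABR\|_N\le\|v\|\cdot4N\cdot32N\cdot\|A\|_{r-1}\|B\|_{r-1}.
\]
In an orthonormal basis of $\PP_{r-1}$, the matrix of this bilinear form thus has operator norm at most $128N^2\|v\|$. Passing to the basis $1,w,\dots,w^{r-1}$ multiplies the modulus of its determinant by $\GG_{r-1}$. By \eqref{eqHankel} and Lemma \ref{lemGram},
\[
1\le|a\Res(R,Q)|\le\big(128N^2\|v\|\big)^r\GG_{r-1}\le\big(128N^2\|v\|\big)^r .
\]
Hence $\|v\|\ge1/(128N^2)$. By (B), the covering radius of $\cA_N$ is at most
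\[
\Delta=64N^2(N+1).
\]

Let $e_0,\dots,e_N$ be a real orthonormal basis of $\PP_N$. On $\T$, the function $K=\sum_j|e_j|^2$ is a strictly positive cosine polynomial of degree at most $N$. Write $K=|G_0|^2$ as in (D), and put $G(z)=z^NG_0(1/z)$. Then $G$ has $N$ zeros in $\DD$, and its coefficient of $w^N$ is $2^NG_0(0)$. By \eqref{eqW} and the concavity of the logarithm,
\[
G_0(0)^2(2\tau)^{2N}=\exp\int\log(KW^{2N})\,d\lambda\le\int KW^{2N}\,d\lambda=N+1 .
\]
Let $g$ correspond to $\Delta G$ under \eqref{eqCayley}. It is a real Hurwitz polynomial of degree $N$, and
\[
0<g(1)=\Delta\,2^NG_0(0)\le\Delta\sqrt{N+1}\,\tau^{-N}\le64(N+1)^{7/2}\tau^{-N}.
\]

Now let $f\in\R[s]$ have degree at most $N$, and let $F$ correspond to it. Choose $\widetilde F\in\cA_N$ with $\|F-\widetilde F\|_N\le\Delta$, and let $\tilde f\in\Z[s]$ correspond to $\widetilde F$. By the Cauchy--Schwarz inequality,
\[
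|F-\widetilde F|\le\Delta\sqrt K=\Delta|G|\qquad\text{on }\T .
\]
The quotient $(F-\widetilde F)/(\Delta G)$ is holomorphic for $|z|\ge1$ and at infinity, so it is bounded by $1$ there. This quotient equals $(f-\tilde f)/g$, and we conclude that $|f-\tilde f|\le|g|$ for $\re s\ge0$.

Finally, the leading coefficient of $g$ is positive because $g(1)>0$. Taking $f=s^N/2$ and letting $s\to+\infty$ shows that it is at least $1/2$.
\end{proof}

\end{document}
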